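\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{convention}[lemma]{Convention}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\sQ}{\mathrm Q}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathscr E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cN}{\mathcal N}
\newcommand{\tp}{\varphi}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rd}{red}
\DeclareMathOperator{\val}{val}
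\DeclareMathOperator{\ord}{ord}

\title[BCOV's rule over the integers]{BCOV's Feynman rule of quintic $3$-folds over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the denominators in the Bershadsky--Cecotti--Ooguri--Vafa Feynman rule for the quintic threefold. For every $g\ge2$, the genus $g$ ambiguity in the generic gauge, equivalently the Yamaguchi--Yau polynomial, has least common denominator $2^{-g}M(2g)$ up to a power of $5$. Here $M(n)$ is Minkowski's bound for the finite subgroups of $GL_n(\QQ)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Mirror symmetry, beginning with \cite{COGP}, relates the Gromov--Witten (GW) invariants of the quintic threefold to a hypergeometric series. In genus zero this is the theorem of Givental \cite{Giv} and Lian--Liu--Yau \cite{LLY}. In genus $g\ge2$, Bershadsky--Cecotti--Ooguri--Vafa (BCOV) \cite{BCOV} predicted that a sum over stable graphs, built from the GW potentials and three propagators, is a polynomial of degree at most $3g-3$ in one variable $X$. This polynomial is called the \emph{ambiguity}. The prediction was proved by Chang--Guo--Li \cite{CGL}.

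The ambiguity has rational coefficients, and it depends polynomially on three gauge parameters in the propagators. We find its denominator. Let
\[
M(n)=\prod_{p}p^{\,\fl{\frac n{p-1}}+\fl{\frac n{p(p-1)}}+\fl{\frac n{p^2(p-1)}}+\cdots},\qquad \Delta_g:=2^{-g}M(2g).
\]
By Minkowski's theorem \cite{Mi}, $M(n)$ is the least common multiple of the orders of the finite subgroups of $GL_n(\QQ)$. The first values are $\Delta_0=1$, $\Delta_1=12$, $\Delta_2=1440$ and $\Delta_3=362880$.

\begin{mainthm}
For every $g\ge2$, the genus $g$ ambiguity of the quintic, as a polynomial in $X$ and the gauge parameters, has least common denominator exactly $\Delta_g$, up to a power of $5$.
\end{mainthm}

\subsection{Earlier developments}

Yamaguchi--Yau \cite{YY} predicted that the normalized potentials are polynomials in finitely many generators. This was proved in \cite{CGL0,GJR1}. Later work has concentrated on the boundary conditions of Huang--Klemm--Quackenbush \cite{HKQ}. Orbifold regularity is due to Guo--Janda--Ruan \cite{GJR1}, the Castelnuovo bound to Liu--Ruan \cite{LR}, and the conifold gap to Chang--Guo--You--Zhang \cite{CGYZ}. The same polynomials govern the Landau--Ginzburg phase \cite{GJR2}. These results treat the polynomials over $\QQ$. Hecht \cite{He}, under further hypotheses, has computed them through genus $83$ modulo large primes, without reconstructing their rational coefficients.

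On the arithmetic side, we use the integrality of the mirror map (Lian--Yau \cite{LY}, see also \cite{KR}) and of the Gopakumar--Vafa invariants (Ionel--Parker \cite{IP}). For the $p$-adic approach to genus zero integrality, see \cite{KSV,BV}.

The work closest in spirit to ours concerns $\overline{\mathcal M}_{g,n}$. Liu--Xu \cite{LX} compared denominators of intersection numbers with automorphism groups of stable curves. Holmes \cite{Ho} related the denominators of Hodge integrals to $M(2g)$, and bounded these automorphism groups by Minkowski's theorem. Our Lemma \ref{aut} is the counterpart of that bound for graphs. Most of the present paper is devoted to the lower bound, which says that the largest possible denominators never cancel in the Feynman sum of the quintic.

\subsection{The Feynman rule}\label{rule}

Let $N_{g,d}$ be the GW invariants of the quintic, and put $\chi=-200$ and $b=-\frac{25}{12}$. The potentials are
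\[
F_0=\tfrac56(\log\sQ)^3+\sum_{d\ge1}N_{0,d}\sQ^d,\qquad F_1=b\log \sQ+\sum_{d\ge1}N_{1,d}\sQ^d,\qquad F_{g\ge2}=\sum_{d\ge0}N_{g,d}\sQ^d .
\]
With $\theta=\sQ\frac d{d\sQ}$, define
\[
F_{g,m,n}=(2g-2+m)(2g-1+m)\cdots(2g-3+m+n)\,\theta^mF_g\qquad (2g-2+m>0).
\]
We also set $F_{1,0,n}=(n-1)!\,(\frac\chi{24}-1)$, and $F_{0,m,n}=0$ for $m\le2$. The mirror map is $\sQ=q\exp(I_1/I_0)$, where
\[
I_0=\sum_{d\ge0}\frac{(5d)!}{d!^5}q^d,\qquad I_1=\sum_{d\ge1}\frac{(5d)!}{d!^5}\Big(\sum_{j=d+1}^{5d}\frac5j\Big)q^d .
\]
Let $D=q\frac d{dq}$ and
\[
I_{11}=D\log\sQ,\quad A=\frac{DI_{11}}{I_{11}},\quad B_k=\frac{D^kI_0}{I_0},\quad B=B_1,\quad X=\frac{-5^5q}{1-5^5q},\quad \varrho=\frac{5(1-X)}{I_0^2}.
\]
The normalized vertices are $P_{g,m,n}=\varrho^{g-1}I_{11}^mF_{g,m,n}$. The genus zero mirror theorem gives $P_{0,3,0}=1$. The propagators, in the form of \cite[\S7]{CGL}, are
\[
\sE_1=A+2B,\qquad \sE_2=B\sE_1-B_2,\qquad \sE_3=B^2\sE_1-B_3-(B+X)B_2-\tfrac25XB .
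\]

Let $\tp,\psi$ be a basis of a plane and put $\tilde\tp=\tp-B\psi$. For a stable graph $\Gamma$, we obtain $\Cont_\Gamma$ by contracting the following tensors:
\begin{itemize}
\item[(i)] at a vertex of genus $h$, the symmetric form $\tp^{\otimes m}\otimes\psi^{\otimes n}\mapsto P_{h,m,n}$;
\item[(ii)] at an edge, the bivector
\[
(\sE_1+c_1)\,\tilde\tp\otimes\tilde\tp+(\sE_2+c_2)(\tilde\tp\otimes\psi+\psi\otimes\tilde\tp)+(\sE_3+c_3)\,\psi\otimes\psi .
\]
\end{itemize}
The triple $c=(c_1,c_2,c_3)$ is the \emph{gauge}. Unless otherwise stated it is \emph{generic}, that is, the $c_i$ are indeterminates. For $g\ge2$ the ambiguity is
\[
f_g=\sum_{\Gamma}\frac{\Cont_\Gamma}{|\Aut\Gamma|}\ \in\ \QQ[c_1,c_2,c_3,X],
\]
where $\Gamma$ runs over the connected stable graphs of genus $g$ without legs. BCOV's own ambiguity $f_g^{\mathrm{BCOV}}$ is the value at $c=(\frac35,-\frac2{25},-\frac4{125})$. The choice $c_i=-\sE_i$ removes all edges, so
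\[
P_{g,0,0}=f_g(-\sE_1,-\sE_2,-\sE_3,X).
\]
Thus $f_g$ is the Yamaguchi--Yau polynomial, up to the signs of its variables.

\subsection{An example}\label{example}

The genus two computation of \cite{CGL} gives
\begin{align*}
f_2={}&\tfrac5{24}c_1^3-\tfrac{25}6c_1c_2+\tfrac{350}9c_3-\big(\tfrac16X+\tfrac{25}{24}\big)c_1^2+\big(\tfrac{25}{36}X+\tfrac{625}{36}\big)c_2\\
&+\big(\tfrac{13}{288}X^2+\tfrac{167}{720}X+\tfrac{625}{288}\big)c_1-\tfrac1{240}X^3-\tfrac{41}{3600}X^2+\tfrac{5759}{3600}X-\tfrac{25}{144}.
\end{align*}
Its least common denominator is $7200=5\Delta_2$. So the prime $5$ has to be excluded from the Main Theorem.

\subsection{The strategy of the proof}

The upper bound is proved one graph at a time. Gopakumar--Vafa integrality controls the vertices, and Minkowski's theorem controls $|\Aut\Gamma|$.

For the lower bound, fix a prime $p\ge7$ and let $k=\fl{2g/(p-1)}$. The $p$-part of $\Delta_g$ is that of $p^kk!$, whereas $p^kN_{g,d}$ is $p$-integral for all $d>0$. The extra factor therefore comes from the symmetries of the graphs. Apart from graphs that contribute $p$-th powers, the graphs attaining the bound consist of a core together with bunches of $p$ leaves of genus $(p-1)/2$. Modulo $p$, the sum over the cores is a coefficient of an explicit Gaussian integral. We then exhibit a nonzero term of this coefficient in every genus. At the primes $2$ and $3$ only trees matter, and we compute directly.

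We state the theorems in \S1 and prove the upper bound in \S2. The primes $2$ and $3$ are treated in \S3. For $p\ge7$, we reduce to the cores in \S4, construct the Gaussian integral in \S5, and prove the non-vanishing in \S6.

\section{The Main Theorems}

\subsection{The integral Feynman rule with insertions}

For $2g-2+m+n>0$, let $f_{g,m,n}$ be the graph sum of \S\ref{rule} over the stable graphs of genus $g$ with $m+n$ labelled legs. The first $m$ legs carry $\tilde\tp$ and the others carry $\psi$. We use the following case of \cite[Theorem 1]{CGL}.

\begin{known}[Chang--Guo--Li]
At $c=0$, the series $f_{g,m,n}$ is a polynomial in $\QQ[X]$ of degree at most $3g-3+m$.
\end{known}

Put $\widetilde X=-X/5^5=q/(1-5^5q)$, and give $\widetilde X,c_1,c_2,c_3$ the weights $1,1,2,3$.

\begin{thm}[Integral Feynman rule]\label{thm1}
For $2g-2+m+n>0$,
\[
\Delta_g\cdot f_{g,m,n}\ \in\ \ZZ[c_1,c_2,c_3,\widetilde X],
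\]
and this polynomial has weighted degree at most $3g-3+m$. In particular $\Delta_gf_g^{\mathrm{BCOV}}\in\ZZ[\frac15][X]$.
\end{thm}

\subsection{Sharpness}

For a polynomial or a power series, $\ord_p$ denotes the least $p$-adic valuation of a coefficient.

\begin{thm}\label{thm2}
For every $g\ge2$ and every prime $p\ne5$ dividing $\Delta_g$,
\[
\ord_pf_g=-\ord_p\Delta_g .
\]
\end{thm}

Theorems \ref{thm1} and \ref{thm2} together give the Main Theorem. In particular, a prime $p\neq5$ occurs in the denominator of $f_g$ if and only if $p\le2g+1$. The bound is also attained in BCOV's own gauge.

\begin{thm}\label{thm3}
If $p\ge7$ is prime and $p(p-1)$ divides $2g$, then $\ord_pf_g^{\mathrm{BCOV}}=-\ord_p\Delta_g$.
\end{thm}

\begin{remark}
At the prime $5$ we prove only the upper bound of Theorem \ref{thm1}. In a fixed numerical gauge the denominator can drop, as it does at $p=2$ for $g=2$ and $c=0$. We do not know whether Theorem \ref{thm3} holds for all $g$.
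\end{remark}

\subsection{The graph sum in the flat coordinate}

Let $\fF_g\in\QQ[s_1,s_2,s_3][\![\sQ]\!]$ be the genus $g$ graph sum with vertices $F_{h,m,n}$ and with the edge
\[
s_1\,\tp\otimes\tp+s_2(\tp\otimes\psi+\psi\otimes\tp)+s_3\,\psi\otimes\psi .
\]
Since $\sum_v(g_v-1)=g-1-|E(\Gamma)|$, we have $f_g=\varrho^{g-1}\fF_g$ under the substitution
\begin{equation}\label{flat}
s_1=\frac{I_{11}^2e_1}{\varrho},\quad s_2=\frac{I_{11}(e_2-Be_1)}{\varrho},\quad s_3=\frac{e_3-2Be_2+B^2e_1}{\varrho},\qquad e_i=\sE_i+c_i .
\end{equation}
By \cite{LY,KR}, $\sQ\in q+q^2\ZZ[\![q]\!]$. Hence $\ZZ[\![\sQ]\!]=\ZZ[\![q]\!]=\ZZ[\![\widetilde X]\!]$. This ring contains $A$, $B_k$ and $\sE_i$, and $I_0$, $I_{11}$, $\varrho/5$ are units in it. For $p\ne5$ the substitution \eqref{flat} is therefore invertible over $\ZZ_{(p)}$, and
\begin{equation}\label{same}
\ord_pf_g=\ord_p\fF_g\qquad(p\ne5).
\end{equation}

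\begin{convention}
When we expand $\fF_g$ in $\sQ$, the \emph{degree} of a vertex is the power of $\sQ$ that it contributes. A \emph{leaf} is a vertex of valence one, and $h^1(\Gamma)$ is the first Betti number. If $s_2=s_3=0$, the vertices of degree zero and positive valence are the trivalent vertices of genus $0$, of weight $5$, and the leaves of genus $1$, of weight $b$.
\end{convention}

\section{Denominators of vertices and of graphs}

\subsection{Known facts}

Let $\sB_n$ be the Bernoulli numbers. Let $n>0$ be even. If $(p-1)\mid n$, then $p\sB_n\equiv-1\pmod p$ (von Staudt--Clausen). Otherwise $\sB_n/n$ is $p$-integral, and its residue modulo $p$ depends only on $n$ modulo $p-1$ (Kummer). See \cite[Ch.~15]{IR}.

Put $\hbar=\lambda^2$ and $\sigma(\hbar)=2\sin(\lambda/2)/\lambda$, and write
\[
\hbar^h\sigma^{2h-2}=\sum_ga_{g,h}\hbar^g,\qquad \beta_g:=a_{g,0}.
\]
Then $\beta_0=1$, $\beta_1=\frac1{12}$, $\beta_2=\frac1{240}$, and
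\begin{equation}\label{beta}
\beta_g=\frac{(-1)^{g-1}\sB_{2g}}{2g\,(2g-2)!}\qquad(g\ge1).
\end{equation}
By Ionel--Parker \cite{IP}, there are \emph{integers} $n_{h,d}$ such that
\begin{equation}\label{GV}
N_{g,d}=\sum_{h\le g}\ \sum_{l\mid d}a_{g,h}\,l^{2g-3}\,n_{h,d/l}\qquad(d>0).
\end{equation}
The constant map and multiple cover formulas of \cite{FP}, with the count of lines and conics \cite{Ka}, give (see also \cite[Appendix A]{CGL})
\begin{equation}\label{low}
\begin{gathered}
N_{g,0}=\frac\chi2\,\beta_g\,\frac{\sB_{2g-2}}{2g-2}\quad(g\ge2),\\
N_{g,1}=2875\,\beta_g,\qquad N_{g,2}=(609250+2^{2g-3}\cdot2875)\,\beta_g\quad(g\ge0).
\end{gathered}
\end{equation}

For a fixed prime $p$ let $\mu(k)=k+\ord_pk!$. This function is strictly increasing and superadditive, and $\ord_pn!=\mu(\fl{n/p})$. By definition $\ord_pM(n)=\mu(\fl{\frac n{p-1}})$, so
\begin{equation}\label{orders}
\ord_2\Delta_g=2g+\ord_2g!,\qquad \ord_p\Delta_g=\mu\big(\fl{\tfrac{2g}{p-1}}\big)\quad(p\text{ odd}).
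\end{equation}

\subsection{The vertices}

\begin{lemma}\label{vertex}
We have $\Delta_gF_{g,m,n}\in\ZZ[\![\sQ]\!]$ and $\Delta_gP_{g,m,n}\in\ZZ[\![q]\!]$. For $p\ge5$, the series $F_{g,m,n}$ with $m+n>0$ and the series $F_g-N_{g,0}$ with $g\ge2$ have $\ord_p\ge-\fl{\frac{2g}{p-1}}$.
\end{lemma}

\begin{proof}
For each prime $p$, the series $\sum u_j\hbar^j$ with $\ord_pu_j\ge-\fl{\frac{2j}{p-1}}$ form a ring, in which every series with constant term $1$ is a unit. This ring contains $\sigma^2$. For odd $p$ this follows from $\sigma=\sum(-\hbar/4)^j/(2j+1)!$. For $p=2$ it follows from $\sigma^2=\sum2(-\hbar)^j/(2j+2)!$. Hence
\begin{equation}\label{abound}
\ord_pa_{g,h}\ge-\fl{\tfrac{2g}{p-1}} .
\end{equation}
If $2g-2+m>0$ and $l\mid d$, then $d^ml^{2g-3}$ is an integer. So \eqref{GV} and \eqref{abound} give the asserted bounds on $F_{g,m,n}$ in positive degree. In degree zero they are clear for $g\le1$.

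Now let $g\ge2$ and use \eqref{low}. If $(p-1)\nmid(2g-2)$, then $\ord_pN_{g,0}\ge\ord_p\beta_g$ and we are done. Suppose that $2g-2=j(p-1)$, so that $\ord_p(2g-2)!\le j-1$.
\begin{itemize}
\item For $p\ge5$ we have $j=\fl{\frac{2g}{p-1}}$, and $\sB_{2g}/2g$ is $p$-integral. So $(2g-2)N_{g,0}$ has $\ord_p\ge-j$, and $\ord_pN_{g,0}\ge-j-\ord_pj\ge-\mu(j)$.
\item For $p=3$, formula \eqref{beta} gives
\begin{equation}\label{three}
\ord_3\beta_g\ge-(g-1)-\ord_3g .
\end{equation}
Hence $\ord_3N_{g,0}\ge-g-\ord_3(g(g-1))\ge-\mu(g)$.
\item For $p=2$, we get $\ord_2N_{g,0}\ge-2g-\ord_2(g-1)$ from \eqref{abound} and $\chi/2=-100$.
\end{itemize}

The claim for $P_{g,m,n}$ follows when $g\ge1$. For $g=0$ it follows from $\theta^3F_0=\varrho/I_{11}^3\in5\ZZ[\![\sQ]\!]$.
\end{proof}

\subsection{The automorphism groups}

The next lemma is standard. We recall the proof because the count \eqref{count} is used again.

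\begin{lemma}\label{faithful}
Let $\gamma$ be an automorphism of a finite connected graph. If $\gamma$ acts trivially on $H_1$ and fixes every vertex of valence at most two, then $\gamma=1$.
\end{lemma}

\begin{proof}
Subdivide each edge once, so that a $\gamma$-stable edge has fixed ends. Since $\gamma$ is trivial on $H_0$ and $H_1$, the Lefschetz trace formula shows that it moves as many vertices as edges. Every edge at a moved vertex is moved. Counting the ends of the moved edges gives
\begin{equation}\label{count}
\sum_{v\text{ moved}}(\val v-2)+\#\{\text{ends of moved edges at fixed vertices}\}=0 .
\end{equation}
No term is negative, and a moved original vertex would give a positive term. So the original vertices are fixed. Each edge has an end at one of them, so no edge is moved.
\end{proof}

If $\gamma$ has odd order and is trivial on $H_1$, then \eqref{count} holds without subdividing, and with no assumption on the valences.

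\begin{lemma}\label{aut}
Let $\Gamma$ be a stable graph of genus $g$ with labelled legs. Let $n_h$ be the number of its vertices of genus $h\ge1$, and put $h^1=h^1(\Gamma)$. Then $\Aut\Gamma$ embeds in $GL(H_1(\Gamma,\QQ))\times\prod_{h\ge1}S_{n_h}$, and
\[
|\Aut\Gamma|\prod_v\Delta_{g_v}\ \Big|\ M(h^1)\,\Delta_{g-h^1}\ \Big|\ \Delta_{h^1}\Delta_{g-h^1}\ \Big|\ \Delta_g .
\]
\end{lemma}

\begin{proof}
By stability, a vertex with at most two edge ends has positive genus or carries a leg. So Lemma \ref{faithful} gives the embedding, and $|\Aut\Gamma|$ divides $M(h^1)\prod n_h!$. Minkowski's theorem, applied to direct products and wreath products, gives $M(i)M(j)\mid M(i+j)$ and $n!\,M(i)^n\mid M(ni)$ for $i\ge1$. Therefore $\Delta_i\Delta_j\mid\Delta_{i+j}$ and $n!\,\Delta_h^n\mid\Delta_{nh}$. Finally $M(i)\mid\Delta_i$ by \eqref{orders}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

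Write each edge as the sum of its value at $c=0$ and its part linear in $c$. Contract the edges of the first kind. This expresses $f_{g,m,n}$ as a graph sum with vertices $f_{h,m',n'}|_{c=0}$ and edges $c_1,c_2,c_3$. An edge $c_i$ has $3-i$ ends labelled $\tilde\tp$. By the theorem of Chang--Guo--Li, each term is therefore a polynomial of weighted degree at most
\[
\sum_v(3g_v-3)+m+3|E(\Gamma)|=3g-3+m .
\]

In the original graph sum, the edges and legs have coefficients in $\ZZ[c][\![q]\!]$. Lemmas \ref{vertex} and \ref{aut} give $\Delta_gf_{g,m,n}\in\ZZ[c][\![q]\!]=\ZZ[c][\![\widetilde X]\!]$. Since it is a polynomial, it lies in $\ZZ[c,\widetilde X]$.\qed

\section{The primes $2$ and $3$}

\begin{proposition}\label{small}
Theorem \ref{thm2} holds for $p=2$ and $p=3$.
\end{proposition}

\begin{proof}
By \eqref{same} we may work with $\fF_g$. Set $s_2=s_3=0$ and $s=s_1$. For $g=2$, the coefficient of $\sQ^0s$ is $b^2/2=625/288$, which has the required valuations. Let $g\ge3$. We compute the coefficient of $\sQ^1$ modulo $p\Delta_g^{-1}\ZZ_{(p)}$.

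For these two primes, $\ord_pM(i)<\ord_p\Delta_i$ when $i\ge1$. Moreover $\ord_p\beta_h>-\ord_p\Delta_h$ when $h\ge2$, by \eqref{abound} and \eqref{three}. By Lemma \ref{aut}, only trees whose vertices have genus $0$ or $1$ contribute.

Root such a tree at its vertex of degree one. Each branch at the root consists of vertices of degree zero. With $\hbar$ recording the genus, the generating series $x$ of the branches satisfies $x=s(b\hbar+\frac52x^2)$. Thus
\[
x=bs\hbar+\tfrac52b^2s^3\hbar^2+\cdots,
\]
where the general term is a multiple of $s^{2j-1}\hbar^j$. By \eqref{low}, the sum over the trees is
\[
2875\,\big(e^x-1-x-\tfrac12x^2+\tfrac1{12}\hbar\,e^x\big).
\]
Its coefficients of $s^{g-1}\hbar^g$ and $s^g\hbar^g$ are
\[
\frac{2875\,b^{g-1}}{12\,(g-1)!}\qquad\text{and}\qquad\frac{2875\,b^g}{g!}\Big(1-\frac{g(g-1)(g-2)}{10}\Big).
\]
We have $\ord_p(b^g/g!)=-\ord_p\Delta_g$. The second coefficient has this valuation if $p=3$, and also if $p=2$ and $g$ is even. The first has it if $p=2$ and $g$ is odd.
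\end{proof}

\section{From the Feynman sum to its core}

\begin{convention}
From now on $p\ge7$ is a prime dividing $\Delta_g$, and $\eta=(p-1)/2$. We write
\[
g=k\eta+r,\qquad k=p\ell+k_0,\qquad g_0=k_0\eta+r,\qquad 0\le r<\eta,\quad0\le k_0<p .
\]
Thus $k\ge1$ and $\ord_p\Delta_g=\mu(k)$. Contributions of graphs now refer to $\fF_g$, and congruences are modulo $p$.
\end{convention}

Note that $2875=5^3\cdot23$ and $609250\equiv3\pmod{23}$. Put $d_0=1$ if $p\ne23$, and $d_0=2$ if $p=23$. By \eqref{beta}, \eqref{low} and \eqref{abound},
\begin{equation}\label{dzero}
N_{0,d_0}\not\equiv0,\qquad pN_{\eta,d_0}\not\equiv0,\qquad p^{\fl{h/\eta}}N_{h,d}\equiv0\quad(0<d<d_0).
\end{equation}

\subsection{Extremal graphs}

\begin{lemma}\label{extremal}
Let $\Gamma$ be a stable graph of any genus $g'$, possibly with legs, and put $k'=\fl{g'/\eta}$. Then
\[
\sum_v\fl{g_v/\eta}+\ord_p|\Aut\Gamma|\le\mu(k').
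\]
Call $\Gamma$ \emph{extremal} if equality holds. In that case $\sum_v\fl{g_v/\eta}=k'$. Moreover there are $\fl{k'/p}$ automorphisms of order $p$ which act trivially on $H_1$, fix the vertices of positive genus different from $\eta$, and act as disjoint $p$-cycles on the vertices of genus $\eta$.
\end{lemma}

\begin{proof}
For $h\ge1$ and $n\ge0$ put $K=\fl{nh/\eta}$. We claim that
\begin{equation}\label{ineq}
n\fl{h/\eta}+\ord_pn!\le\mu(K),
\end{equation}
and that the inequality is strict if $n\ge p$ and $h\ne\eta$. It is clear if $n<p$ or $h=\eta$. Let $n\ge p$.
\begin{itemize}
\item If $h<\eta$, then $K\ge\fl{n/\eta}>\fl{n/p}$, and the left side is $\mu(\fl{n/p})$.
\item If $\eta<h<2\eta$, then $K>n$, and the left side is $\mu(n)$.
\item If $h\ge2\eta$, then $K\ge n\fl{h/\eta}\ge2n$, so $\ord_pK!>\ord_pn!$.
\end{itemize}
This proves the claim. Likewise $\ord_pM(h^1)=\mu(\fl{h^1/2\eta})\le\mu(\fl{h^1/\eta})$, strictly if $p\mid M(h^1)$. We add these inequalities, with $n=n_h$ in \eqref{ineq}. Lemma \ref{aut} and the superadditivity of $\mu$ give the first assertion.

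Let $\Gamma$ be extremal. Then $p\nmid M(h^1)$, and $n_h<p$ for $h\ne\eta$. So a Sylow $p$-subgroup $G$ of $\Aut\Gamma$ acts trivially on $H_1$ and on the vertices of positive genus other than $\eta$, and it embeds in $S_{n_\eta}$. Since $n_\eta\le\sum_v\fl{g_v/\eta}\le k'$, extremality forces
\[
\sum_v\fl{g_v/\eta}=k',\qquad\ord_p|G|=\ord_pn_\eta!=\ord_pk'! .
\]
Thus $G$ is a Sylow subgroup of $S_{n_\eta}$ and $n_\eta\ge p\fl{k'/p}$. Such a subgroup contains $\fl{k'/p}$ disjoint $p$-cycles.
\end{proof}

By Lemma \ref{vertex}, only extremal graphs contribute to $p^{\mu(k)}(\fF_g-N_{g,0})$ modulo $p$.

\subsection{The factorization}

For $\ell\ge1$, consider the stable graphs of genus $g_0$ with $p\ell$ labelled legs, divided into $\ell$ fixed blocks of size $p$. We call such a graph a \emph{core} if the legs of each block lie on a common vertex. Let $\fF^{[\ell]}_{g_0}$ be the graph sum over the cores, with $\tp$ at every leg. For $\ell=0$ we have $g_0=g$, and we put $\fF^{[0]}_g=\fF_g-N_{g,0}$.

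A leaf of genus $\eta$, together with its edge, inserts the vector $p^{-1}(\alpha\tp+\alpha'\psi)$, where
\[
\alpha=p\,(s_1F_{\eta,1,0}+s_2F_{\eta,0,1}),\qquad\alpha'=p\,(s_2F_{\eta,1,0}+s_3F_{\eta,0,1}).
\]
Both are $p$-integral.

\begin{proposition}\label{factor}
Let $\ell\ge1$. There are $\kappa\in\FF_p^\times$ and $\Psi\in\FF_p[s_1,s_2,s_3][\![\sQ]\!]$ such that
\[
p^{\mu(k)}\fF_g\equiv\kappa\,\alpha^{p\ell}\cdot p^{k_0}\fF^{[\ell]}_{g_0}+\Psi^p\pmod{p,\ s_2^p,\ s_3}.
\]
If $g_0=0$, this congruence holds modulo $p$ alone.
\end{proposition}

\begin{proof}
The constant $p^{\mu(k)}N_{g,0}$ can be absorbed into $\Psi^p$. A \emph{bunch} is a set of $p$ leaves of genus $\eta$ attached to one vertex. Let $m(\Gamma)$ be the number of unordered choices of $\ell$ disjoint bunches in $\Gamma$. We claim that for extremal $\Gamma$, either $p^k\Cont_\Gamma$ is a $p$-th power modulo $p$, or $m(\Gamma)\equiv1$.

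Let $\gamma$ be one of the $\ell$ automorphisms in Lemma \ref{extremal}. Suppose first that $\gamma$ fixes no vertex. Then it acts freely on vertices and on edges. Expand $p^k\Cont_\Gamma$ as a sum over the labellings of the half-edges by $\tp$ and $\psi$. The labellings moved by $\gamma$ cancel modulo $p$, and each of the others contributes a $p$-th power. This is the first alternative.

Suppose next that $\gamma$ fixes a vertex. By connectedness, the last term of \eqref{count} is then at least $p$. The $p$ moved vertices of genus $\eta$ contribute at least $-p$ to \eqref{count}. Any other moved vertex has genus zero and contributes a positive amount. Hence the moved vertices are exactly $p$ leaves, and they form a bunch.

If this happens for all $\ell$ automorphisms, then $\Gamma$ has $\ell$ disjoint bunches. Let $l_v$ be the number of genus $\eta$ leaves attached to $v$, and put $i_v=\fl{l_v/p}$. Since $\sum l_v\le k$, we have $\sum i_v=\ell$. Lucas' theorem gives
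\[
m(\Gamma)=\prod_v\binom{l_v}{pi_v}\prod_{i=1}^{i_v}\binom{pi-1}{p-1}\equiv1 .
\]
This proves the claim.

Up to a $p$-th power, we may therefore weight each graph by $m(\Gamma)$. Now replace the chosen leaves by legs. The weighted sum equals $(\ell!\,p!^\ell\,p^{p\ell})^{-1}$ times the sum over the cores with $\alpha\tp+\alpha'\psi$ at every leg. We have $\ord_p(\ell!\,p!^\ell p^{p\ell})=\mu(k)-k_0$, and by Lemma \ref{extremal} each core contributes a term with $\ord_p\ge-k_0$. Since the vertices are symmetric, each block may be replaced modulo $p$ by
\[
\alpha^p\,\tp^{\otimes p}+\alpha'^p\,\psi^{\otimes p}.
\]
The second term vanishes modulo $(p,s_2^p,s_3)$. If $g_0=0$, it contributes zero modulo $p$, because $p$ divides $F_{0,m,n}$ for $n\ge p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Here $g_0=0$ and $\ell\ge1$. Substitute BCOV's gauge in \eqref{flat}. Then $s_i\in\ZZ_{(p)}[\![\sQ]\!]$, with $s_1(0)=\frac3{25}$ and $s_2(0)=-\frac2{125}$. The derivation $\theta$ kills $p$-th powers. By Proposition \ref{factor}, it suffices to show that $\theta\fF_0^{[\ell]}\not\equiv0$ and $\alpha\not\equiv0$.

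A core of genus zero with more than one vertex has two end vertices. Each of them carries a block and so has positive degree. By \eqref{dzero}, the series $\fF_0^{[\ell]}$ therefore begins modulo $p$ with the nonzero term $d_0^{p\ell}N_{0,d_0}\sQ^{d_0}$.

Next, $\alpha\equiv s_1\,\theta(pF_\eta)-3s_2\,(pF_\eta)$. If $pN_{\eta,0}\not\equiv0$, then $\alpha(0)\not\equiv0$. This covers $p=7$, where $7N_{3,0}=5/5184$. If $pN_{\eta,0}\equiv0$, then $\alpha$ begins with $\frac3{125}(5d_0+2)\,pN_{\eta,d_0}\sQ^{d_0}$, which is nonzero because $p\ne7$.\qed

\section{The core sum via a Gaussian integral}

\subsection{The vertices modulo $p$}

For a series with $\ord_pu_h\ge-\fl{h/\eta}$, define
\[
\rd\Big(\sum_hu_h\hbar^h\Big)=\sum_{0\le i<p}\ \sum_{0\le j<\eta}\big((-1)^\eta p\big)^iu_{i\eta+j}\,\varepsilon^i\hbar^j\ \in\ \FF_p[\varepsilon,\hbar]/(\varepsilon^p,\hbar^\eta).
\]
This is a ring homomorphism, and it sends $(-\hbar)^\eta/p$ to $\varepsilon$. We put
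\[
z=1-\varepsilon,\qquad\sB_{-2}:=\tfrac23\sB_{p-3}\in\ZZ_{(p)} .
\]

\begin{lemma}\label{reduce}
For $p\nmid d$ we have
\begin{align}
\rd\Big(\sum_{h\ge0}N_{h,d}\hbar^h\Big)&=\sum_{j<\eta}N_{j,d}\,\hbar^jz^{2j-2},\label{red1}\\
\rd\Big(\sum_{h\ge1}F_{h,0,1}|_{\sQ=0}\,\hbar^h\Big)&=\frac\chi2\Big(\sum_{j<\eta}\beta_j\sB_{2j-2}\,\hbar^jz^{2j-3}-\sB_{-2}\Big)-\hbar.\label{red2}
\end{align}
\end{lemma}

\begin{proof}
Write $\sigma=\sum_{n\text{ odd}}\zeta^{n-1}/n!$ with $\zeta^2=-\hbar/4$. The terms with $n\ge p^2$ reduce to zero. For $n=pi+i'$ with $0\le i,i'<p$, Wilson's theorem gives $n!/(-p)^i\equiv i!\,i'!$. So the $n$-th term reduces to $(-\varepsilon)^i\zeta^{i+i'-1}/(i!\,i'!)$. By the binomial theorem, $\rd\sigma=z\,\sigma(\hbar z^2)$, where the right side is truncated modulo $\hbar^\eta$. Hence
\[
\rd(\hbar^h\sigma^{2h-2})=\sum_{j<\eta}a_{j,h}\hbar^jz^{2j-2}.
\]
Now \eqref{red1} follows from \eqref{GV}, since $l^{2\eta}\equiv1$ for $l\mid d$.

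For $h\ge2$ we have $F_{h,0,1}|_{\sQ=0}=\frac\chi2\beta_h\sB_{2h-2}$. Write $h=i\eta+j$ with $i<p$ and $j<\eta$. If $j\ne1$, Kummer's congruence gives
\[
\sB_{2h-2}\equiv(2j-2-i)\,\frac{\sB_{2j-2}}{2j-2}.
\]
This includes $j=0$, by the definition of $\sB_{-2}$. The identity $(2j-2-i)\binom{2j-2}i=(2j-2)\binom{2j-3}i$ then gives the terms of \eqref{red2} with $j\ne1$. We subtract $\sB_{-2}$ because $h=0$ is absent.

If $j=1$ and $i\ge1$, then $\sB_{2h}/2h\equiv\frac1{12}$, $p\sB_{2h-2}\equiv-1$ and $(2h-2)!/p^{i-1}\equiv-1$. By \eqref{beta} the coefficient of $\varepsilon^i\hbar$ is $\frac\chi{24}$. Together with $F_{1,0,1}=\frac\chi{24}-1$, these terms add up to $\hbar(\frac\chi{24}z^{-1}-1)$.
\end{proof}

\subsection{The generating function}

Define $\cN_d$ and, up to a constant, $L$ by
\[
\cN_d(z)=\sum_{j<\eta}N_{j,d}\,\hbar^{j-1}z^{2j-2},\qquad L'(z)=\frac\chi2\sum_{j<\eta}\beta_j\sB_{2j-2}\,\hbar^{j-1}z^{2j-3}.
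\]
Let $x,y$ be coordinates dual to $\tp,\psi$, and put $t=x/(1-y)$ and $w=y/(1-y)$. A third variable $\xi$ will record the blocks. Set
\begin{align*}
U_0={}&\frac{5x^3}{6\hbar(1-y)}+bt+\log(1-y)-\frac{\chi\sB_{-2}}{2\hbar}\Big(y-\frac{y^2}2\Big),\\
U={}&U_0+L(z+w)-L(z)+\sum_{d\ge d_0,\ p\nmid d}\sQ^d\big(\cN_d(z+w)\,e^{d(t+\xi)}-Z_d\big),
\end{align*}
where
\[
Z_d=N_{0,d}\,\hbar^{-1}(1-y)^2\big(1+dt+\tfrac12d^2t^2\big).
\]
The term $Z_d$ removes the unstable genus zero terms. It depends neither on $\varepsilon$ nor on $\xi$. With $u=s_1\hbar$ and $v=s_2\hbar$, the formal Gaussian integral is
\[
\langle G\rangle=\exp\big(\tfrac u2\partial_x^2+v\,\partial_x\partial_y\big)G\,\big|_{x=y=0}.
\]
Square brackets denote the extraction of a coefficient. We define
\[
\Phi=[\varepsilon^{k_0}\hbar^{r-1}]\ \partial_\xi^\ell\log\langle e^U\rangle\big|_{\xi=0}.
\]

\begin{proposition}\label{model}
For $0\le m\le\frac{p+1}2$ we have
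\[
[\sQ^{md_0}]\ p^{k_0}\fF^{[\ell]}_{g_0}\big|_{s_3=0}\ \equiv\ (-1)^{\eta k_0}\,[\sQ^{md_0}]\,\Phi .
\]
\end{proposition}

\begin{proof}
The degree $d>0$ part of $F_{h,m',n}$ is the coefficient of $x^{m'}y^n/(m'!\,n!)$ in $N_{h,d}(1-y)^{2-2h}e^{dt}$, except that the terms with $h=0$ and $m'\le2$ are omitted. Let $h=i\eta+j$. Modulo $p$, we may replace the exponent $2-2h$ by $2-2j+i$ in computing these coefficients. By \eqref{red1}, the sum over $i$ then produces
\[
(1-y)^{2-2j}\big(1-\varepsilon(1-y)\big)^{2j-2}=(z+w)^{2j-2}.
\]
Adding a block $\tp^{\otimes p}$ multiplies a vertex of degree $d$ by $d^p\equiv d$ and makes it stable. This is the effect of $\partial_\xi$.

In the same way, \eqref{red2} shows that the degree zero vertices with only $\psi$-insertions have a generating function whose $y$-derivative is
\[
\frac{L'(z+w)}{(1-y)^2}-\frac{\chi\sB_{-2}}{2\hbar}(1-y)-\frac1{1-y}.
\]
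The other vertices of degree zero give the first two terms of $U_0$. So the terms of $U$ containing $\varepsilon^i\hbar^{j-1}$ give, modulo $p$, the weights of the vertices of genus $i\eta+j$, multiplied by $((-1)^\eta p)^i$.

The omitted degrees do not matter. A vertex with $0<d<d_0$ has weight zero modulo $p$ by \eqref{dzero}. A vertex of positive degree divisible by $p$ can occur only if $p=23$ and $md_0=24$, and then there is also a vertex of degree one.

By Wick's theorem, $\Phi$ is thus a sum over the cores of genus $g_0$ with $\sum_v\fl{g_v/\eta}=k_0$. Since $\mu(k_0)=k_0$, Lemma \ref{extremal} shows that these cores have automorphism groups of order prime to $p$, and that all other cores contribute zero to the left side.
\end{proof}

\begin{remark}\label{integral}
In \S6 we first compute coefficients of $\log\langle e^U\rangle$ as Laurent polynomials in $z$, and then expand in $\varepsilon$. Every coefficient used there is a sum over connected graphs with $p$-integral vertex weights, with fewer than $p$ vertices of valence at most two, and with $h^1<p-1$. Indeed, for the coefficient of $\sQ^{md_0}s_2^n\hbar^{r-1}$ there are at most $m+n+r$ such vertices and $h^1\le r$. We use only $m,n\le2$, or $m=\frac{p+1}2$ with $n=0$ and $r\le1$. By Lemma \ref{faithful} and Minkowski's theorem, these graphs have no automorphism of order $p$. So the coefficients are $p$-integral and may be reduced term by term. The same applies to the expectations below, through order $\hbar^{\eta-1}$.
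\end{remark}

\subsection{The degree zero theory}

Let $\EE[G]=\langle Ge^{U_0}\rangle/\langle e^{U_0}\rangle$, regarded as a power series in $u$, $v$ and $\hbar^{-1}$. Put
\[
\Lambda(d)=\log\EE[e^{dt}],\qquad J(d)=\frac{\EE[we^{dt}]}{\EE[e^{dt}]}-\EE[w].
\]

\begin{lemma}\label{expand}
Let $a(d)=\frac12((b+d)^2-b^2)$ and $a'(d)=(b+d)^3-b^3$. Modulo the square of the ideal $(v,\hbar^{-1})$,
\begin{align*}
\Lambda(d)&=a(d)\,u+a'(d)\,uv+\frac5\hbar\Big(\frac{a'(d)}6u^3+\frac d2u^2\Big),\\
J(d)/v&=d+4a(d)\,v+\frac5\hbar\,a(d)\,u^2 .
\end{align*}
\end{lemma}

\begin{proof}
We use $\langle e^{Cx}\rangle=e^{C^2u/2}$ and $\langle y^nG(x)\rangle=v^n\langle G^{(n)}(x)\rangle$. At $\hbar^{-1}=0$ we have $e^{U_0}=(1-y)e^{bt}$, and
\begin{align*}
\langle(1-y)e^{Ct}\rangle&=e^{C^2u/2}\big(1+C^3uv+O(v^2)\big),\\
\langle w(1-y)e^{Ct}\rangle&=e^{C^2u/2}\big(Cv+(C^4u+2C^2)v^2+O(v^3)\big).
\end{align*}
The quotient of the second line by the first is $Cv+2C^2v^2+O(v^3)$. Taking $C=b+d$ and $C=b$ gives the terms without $\hbar^{-1}$.

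For the other terms put $W(C)=\log\langle e^{Cx+5x^3/6\hbar}\rangle$. Since $\langle xG\rangle=u\langle G'\rangle$,
\begin{equation}\label{W}
\Lambda(d)\big|_{v=0}=W(b+d)-W(b),\qquad \frac{J(d)}v\Big|_{v=0}=\frac{W'(b+d)-W'(b)}u .
\end{equation}
It remains to insert $W(C)=\frac12C^2u+\frac5\hbar(\frac16C^3u^3+\frac12Cu^2)+O(\hbar^{-2})$.
\end{proof}

\begin{lemma}\label{loops}
At $v=0$ write
\[
e^{\Lambda(d_0)}=\sum_iK_i(s_1)\,\hbar^i,\qquad\frac{J(d_0)}v\,e^{\Lambda(d_0)}=\sum_iK'_i(s_1)\,\hbar^i .
\]
Modulo $p$, the polynomials $K_0,\dots,K_{\eta-1}$ are linearly independent, and $K'_i\not\equiv0$ for $i<\eta$.
\end{lemma}

\begin{proof}
We have $a(1)=-\frac{19}{12}$ and $a(2)=-\frac{13}6$. If $p\ne19$, then $a(d_0)$ is a unit. The lowest term of $K_i$ is $(a(d_0)s_1)^i/i!$, and that of $K_i'$ is $d_0$ times this. Both claims follow.

Let $p=19$, so that $d_0=1$, $b\equiv-\frac12$ and $b+1\equiv\frac12$. The series $W(C)$ is a sum over connected graphs with $\nu$ trivalent vertices and $n$ leaves, where $n\equiv\nu\pmod2$ and $n\le\nu+2$. Such a graph contributes a multiple of $C^ns_1^\nu u^i$ with $i=(\nu+n)/2$. Call $2\nu-i$ the \emph{defect} of the monomial $s_1^\nu u^i$. For a graph it is at least $\nu-1$.

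By \eqref{W}, only odd $\nu$ contribute to $\Lambda(1)$ modulo $19$, and only even $\nu$ contribute to $J(1)/v$. So, up to terms of defect at least two,
\[
\Lambda(1)\equiv\tfrac5{24}s_1u^2+\tfrac52s_1u,\qquad J(1)/v\equiv1 .
\]
The two terms of $\Lambda(1)$ have defects $0$ and $1$. Hence $K_i$ and $K_i'$ have the same lowest term. It is $(\frac5{24})^js_1^{3j}/j!$ for $i=2j$, and $\frac52(\frac5{24})^js_1^{3j+2}/j!$ for $i=2j+1$. These terms are nonzero and have distinct degrees.
\end{proof}

\section{Non-vanishing of the core sum}

\begin{proposition}\label{nonzero}
There are $n\le2$ and $m\le\frac{p+1}2$, with $m>0$ if $\ell>0$, such that $[\sQ^{md_0}s_2^n]\,\Phi\not\equiv0$.
\end{proposition}

We prove this in the next three subsections.

\subsection{The case $k_0\le p-2$}

Take $m=1$ and $n=0$. The term $Z_{d_0}$ does not contribute, because $(k_0,\ell)\ne(0,0)$. So the coefficient is
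\[
d_0^\ell\,[\varepsilon^{k_0}\hbar^{r-1}]\ \cN_{d_0}(z)\,e^{\Lambda(d_0)}\big|_{v=0}=(-1)^{k_0}d_0^\ell\sum_{j=0}^r\binom{2j-2}{k_0}N_{j,d_0}K_{r-j}.
\]
The coefficient of $K_r$ is $d_0^\ell(k_0+1)N_{0,d_0}$, which is a unit. By Lemma \ref{loops} the sum is nonzero.

\subsection{The case $k_0=p-1$ and $r\le1$}

From here on we use
\begin{equation}\label{binom}
[\varepsilon^{p-1}]\,z^e\equiv\begin{cases}1&\text{if }e\equiv-1\pmod p,\\0&\text{otherwise.}\end{cases}
\end{equation}
Take $m=\frac{p+1}2$ and $n=0$. A contributing graph has at most $m$ vertices of positive degree, so the exponent of $z$ is even and lies in $[-p-1,0]$. By \eqref{binom} only $z^{-p-1}$ survives. This power comes from the graphs with exactly $m$ vertices of type $N_{0,d_0}\hbar^{-1}z^{-2}e^{d_0(x+\xi)}$.

If such a graph has $\nu$ trivalent vertices of degree zero, it has $m+\nu+r-1$ edges. Counting half-edges gives $\nu\le m+2r-2$. Equality holds exactly when the $m$ vertices are leaves and all other vertices are trivalent. The sum of $1/|\Aut|$ over these graphs is
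\[
\frac{(2m-5)!!}{m!}\quad(r=0),\qquad\frac{2^{m-2}(m-1)!}{m!}\quad(r=1),
\]
as one sees by attaching labelled leaves one at a time. Both numbers are units, since $2m-5=p-4$. The vertex weights are units, and so is the factor $(md_0)^\ell$ coming from $\partial_\xi^\ell$. So the highest power of $s_1$ has a nonzero coefficient.

\subsection{The case $k_0=p-1$ and $r\ge2$}

Expand $L(z+w)-L(z)$ and $\cN_d(z+w)$ in powers of $w$. Each factor $w$ forces a factor $v$ in the Gaussian integral. The function $\cN_d$ is even in $z$, and $L'$ is odd. So through order $s_2^2$, odd powers of $z$ come only from the terms linear in $w$.

For $m\le1$ and $n=1$, the exponents of $z$ lie in $[-5,p-5]$. For $m,n\le2$ they lie in $[-10,p-5]$, and we use this range only when $p\ge11$. In both situations \eqref{binom} allows us to replace $[\varepsilon^{p-1}]$ by $\Res=[z^{-1}]$.

The functions $\cN_d$ and $zL'$ depend only on $\hbar z^2$. Hence the residues below do not involve $\hbar$. Put
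\[
R_d=\Res(\cN_dL')=\frac\chi2\sum_{i+j=2}N_{j,d}\,\beta_i\,\sB_{2i-2},\qquad\delta=\sB_{-2}+\frac{11}6=\frac{4\sB_{p-3}+11}6 .
\]
By \eqref{low},
\begin{equation}\label{R}
R_1=\frac\chi{480}\cdot2875\,\delta,\qquad R_2=\frac\chi{480}\Big(609250\,\delta+2875\big(2\delta-\tfrac{45}{16}\big)\Big).
\end{equation}

\smallskip\noindent
\emph{(a) Suppose $\ell=0$.} Take $m=0$ and $n=1$. The part of $\log\langle e^U\rangle$ of degree zero that is linear in $w$ is $L'(z)\,\EE[w]$. Its residue is
\[
\frac\chi{24}\,\EE[w]=\frac\chi{24}\,\frac vu\,W'(b)+O(v^2).
\]
In $[\hbar^{r-2}]\,W'(b)/u$, the lowest power of $s_1$ comes from the rooted binary trees with $r-1$ leaves. Its coefficient is
\[
\frac{(2r-4)!}{(r-2)!\,(r-1)!}\Big(\frac52\Big)^{r-2}b^{r-1},
\]
which is a unit.

\smallskip\noindent
\emph{(b) Suppose $\ell\ge1$ and $\delta\not\equiv0$.} Take $m=n=1$. The derivative $\partial_\xi$ kills $Z_{d_0}$, and the part linear in $w$ is
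\[
d_0^\ell\,\Big(\cN_{d_0}'\,\EE[we^{d_0t}]+\cN_{d_0}L'\,J(d_0)\,e^{\Lambda(d_0)}\Big).
\]
A derivative has no residue, so the coefficient is $d_0^\ell R_{d_0}K'_{r-2}$. It is nonzero by \eqref{R} and Lemma \ref{loops}.

\smallskip\noindent
\emph{(c) Suppose $\ell\ge1$ and $\delta\equiv0$.} For $p=7,13,19,23$ we have
\[
\sB_{p-3}=-\tfrac1{30},\quad\tfrac5{66},\quad-\tfrac{3617}{510},\quad-\tfrac{174611}{330},
\]
so that $6\delta\equiv2,5,14,2$ respectively. Hence $p$ is none of these four primes. In particular $p\ge11$ and $d_0=1$. By \eqref{R}, $R_1\equiv0$ and $R_2\not\equiv0$.

Take $m=2$. The terms that involve only $Z_1$ and $Z_2$ are killed by $\partial_\xi$. The mixed terms in $\cN_1$ and $Z_1$ have residues that are $p$-integral multiples of $R_1$, so they vanish. Put
\[
T_1=J(2)\,e^{\Lambda(2)},\qquad T_2=2J(1)\,e^{2\Lambda(1)}.
\]
The term $\cN_2$ contributes $2^\ell R_2T_1$. The term quadratic in $\cN_1$ contributes $2^{\ell-1}\Res(\cN_1^2L')\,(T_1-T_2)$. Through order $s_2^2$ we therefore have
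\[
[\sQ^2]\,\Phi\equiv2^\ell\,[\hbar^{r-1}]\,(\omega_1T_1+\omega_2T_2),\qquad\omega_1,\omega_2\in\FF_p,\quad\omega_1+\omega_2\equiv R_2\not\equiv0 .
\]
By Lemma \ref{expand}, modulo $v\cdot(v,\hbar^{-1})^2$,
\[
T_j=e^{a_ju}\Big(2v+(4a_j+2a_j'u)\,v^2+\frac{5v}\hbar\big((a_j+2)u^2+\tfrac13a_j'u^3\big)\Big).
\]
Here $a_1=a(2)=-\frac{13}6$, $a_2=2a(1)=-\frac{19}6$, $a_1'=a'(2)$ and $a_2'=2a'(1)$. The numbers $a_1$ and $a_2$ are distinct units modulo $p$.

Let $i=r-2$, and put
\[
S_e=\sum_j\omega_j\frac{a_j^e}{e!},\qquad S'=\sum_j\omega_ja_j'\frac{a_j^{i-2}}{(i-2)!},
\]
with $S'=0$ if $i<2$. If $i=0$, the coefficient of $v$ in $\omega_1T_1+\omega_2T_2$ is $2R_2\not\equiv0$. Let $i\ge1$. The monomials $vu^i$, $v^2u^{i-1}$ and $vu^{i+1}/\hbar$ all have degree $r-1$ in $\hbar$, and their coefficients are
\[
2S_i,\qquad4iS_i+2S',\qquad5\big(iS_i+2S_{i-1}+\tfrac13S'\big).
\]
If all three vanish, then $S_i=S_{i-1}=0$. Since $a_1,a_2$ are distinct units, this forces $\omega_1=\omega_2=0$, a contradiction. This proves Proposition \ref{nonzero}.\qed

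\subsection{End of the proof of Theorem \ref{thm2}}

By Proposition \ref{small} we may assume $p\ge7$. By Theorem \ref{thm1} and \eqref{same}, it suffices to show that $p^{\mu(k)}\fF_g\not\equiv0$.

If $\ell=0$, then $\mu(k)=k_0$. Propositions \ref{model} and \ref{nonzero} give a non-constant term of $p^{k_0}\fF_g$ that is nonzero modulo $p$.

If $\ell\ge1$, apply $\theta$ to Proposition \ref{factor}, keeping the $s_i$ constant. This gives
\[
\theta\big(p^{\mu(k)}\fF_g\big)\equiv\kappa\,\big(s_1\,p\,\theta F_\eta\big)^{p\ell}\cdot\theta\big(p^{k_0}\fF_{g_0}^{[\ell]}\big)\pmod{p,\ s_2^p,\ s_3}.
\]
The last factor is nonzero by Propositions \ref{model} and \ref{nonzero}, because $p\nmid md_0$. By \eqref{dzero}, the factor before it is a nonzero element of the domain $\FF_p[s_1][\![\sQ]\!]$. The ring $\FF_p[s_1,s_2][\![\sQ]\!]/(s_2^p)$ is free over this domain, so the product is nonzero.\qed

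\begin{thebibliography}{CGYZ}

\bibitem[BCOV]{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri, C. Vafa, \emph{Kodaira--Spencer theory of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys. 165 (1994), 311--427.

\bibitem[BV]{BV} F. Beukers, M. Vlasenko, \emph{On $p$-integrality of instanton numbers}, arXiv:2109.10427.

\bibitem[COGP]{COGP} P. Candelas, X. de la Ossa, P. Green, L. Parkes, \emph{A pair of Calabi--Yau manifolds as an exactly soluble superconformal theory}, Nuclear Phys. B 359 (1991), 21--74.

\bibitem[CGL1]{CGL0} H.-L. Chang, S. Guo, J. Li, \emph{Polynomial structure of Gromov--Witten potential of quintic $3$-folds}, Ann. of Math. 194 (2021), 585--645.

\bibitem[CGL2]{CGL} H.-L. Chang, S. Guo, J. Li, \emph{BCOV's Feynman rule of quintic $3$-folds}, arXiv:1810.00394.

\bibitem[CGYZ]{CGYZ} H.-L. Chang, S. Guo, L. You, H. Zhang, \emph{Conifold gap for the quintic threefold}, arXiv:2609.13921.

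\bibitem[FP]{FP} C. Faber, R. Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. 139 (2000), 173--199.

\bibitem[Gi]{Giv} A. Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996), 613--663.

\bibitem[GJR1]{GJR1} S. Guo, F. Janda, Y. Ruan, \emph{Structure of higher genus Gromov--Witten invariants of quintic $3$-folds}, arXiv:1812.11908.

\bibitem[GJR2]{GJR2} S. Guo, F. Janda, Y. Ruan, \emph{All genus Landau--Ginzburg/Calabi--Yau correspondence for quintic $3$-folds}, arXiv:2612.38690.

\bibitem[He]{He} M. Hecht, \emph{The topological string on the quintic to genus 83 and the rank-two D4-D2-D0 indices}, arXiv:2610.38473.

\bibitem[Ho]{Ho} D. Holmes, \emph{Denominators of Hodge integrals and Minkowski numbers}, arXiv:2610.30274.

\bibitem[HKQ]{HKQ} M.-x. Huang, A. Klemm, S. Quackenbush, \emph{Topological string theory on compact Calabi--Yau: modularity and boundary conditions}, arXiv:hep-th/0612125.

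\bibitem[IP]{IP} E.-N. Ionel, T. Parker, \emph{The Gopakumar--Vafa formula for symplectic manifolds}, Ann. of Math. 187 (2018), 1--64.

\bibitem[IR]{IR} K. Ireland, M. Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., Springer, 1990.

\bibitem[Ka]{Ka} S. Katz, \emph{On the finiteness of rational curves on quintic threefolds}, Compositio Math. 60 (1986), 151--162.

\bibitem[KSV]{KSV} M. Kontsevich, A. Schwarz, V. Vologodsky, \emph{Integrality of instanton numbers and $p$-adic B-model}, arXiv:hep-th/0603106.

\bibitem[KR]{KR} C. Krattenthaler, T. Rivoal, \emph{On the integrality of the Taylor coefficients of mirror maps}, Duke Math. J. 151 (2010), 175--218.

\bibitem[LLY]{LLY} B. Lian, K. Liu, S.-T. Yau, \emph{Mirror principle I}, Asian J. Math. 1 (1997), 729--763.

\bibitem[LY]{LY} B. Lian, S.-T. Yau, \emph{Mirror maps, modular relations and hypergeometric series I}, arXiv:hep-th/9507151.

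\bibitem[LX]{LX} K. Liu, H. Xu, \emph{Intersection numbers and automorphisms of stable curves}, arXiv:math/0608209.

\bibitem[LR]{LR} Z. Liu, Y. Ruan, \emph{Castelnuovo bound and higher genus Gromov--Witten invariants of quintic $3$-folds}, arXiv:2210.13411.

\bibitem[Mi]{Mi} H. Minkowski, \emph{Zur Theorie der positiven quadratischen Formen}, J. Reine Angew. Math. 101 (1887), 196--202.

\bibitem[YY]{YY} S. Yamaguchi, S.-T. Yau, \emph{Topological string partition functions as polynomials}, J. High Energy Phys. 07 (2004), 047.

\end{thebibliography}

\end{document}
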